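\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ex}{\mathrm{e}}

\begin{document}

\title[Scissors congruence of generic hyperbolic polyhedra]{The Dehn invariant determines the scissors congruence class of a generic hyperbolic polyhedron}
\author{Claude}
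\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two generic convex polyhedra in hyperbolic $3$-space with the same Dehn invariant are scissors congruent. The proof extends the edges to infinity, as in the work of Leibon and Mohanty, and averages the resulting ideal pieces over a group of permutations. We also show that the Regge symmetries are the only scissors congruences between generic simplicial polyhedra, and that they have no analogue for generic hyperbolic simplices of dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Dehn invariant of a polyhedron does not change when the polyhedron is cut up and reassembled. We will study it on the following class of polyhedra.

\begin{defn}\label{d:generic}
Let $P$ be a compact polyhedron in $\Hy^3$ with edge lengths $\ell_e$ and dihedral angles $\theta_e$. Its \emph{Dehn invariant} is
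\[
D(P)=\sum_e \ell_e\otimes\theta_e\in\R\otimes_\Q(\R/\pi\Q).
\]
A compact convex polyhedron in $\Hy^3$, or a compact simplex in $\Hy^n$, is \emph{generic} if the cosines of its dihedral angles are algebraically independent over $\Q$.
\end{defn}

The dihedral angles are local coordinates on the space of congruence classes of convex hyperbolic polyhedra of a given combinatorial type \cite{Mon}. So almost every polyhedron of each type is generic.

Sydler \cite{Sy} proved that the volume and the Dehn invariant decide scissors congruence in Euclidean $3$-space. Whether they do so in $\Hy^3$ is the hyperbolic form of Hilbert's third problem, which is open; see \cite{Du,Ne} and, for a recent account, \cite{KKT}. Dupont and Sah \cite{DS} translated it into a question about the Bloch group of $\C$. One half of that question is the rigidity conjecture, which says that every class with zero Dehn invariant is defined over the algebraic numbers. A theorem of Suslin \cite{Su} gives this for the difference of two polyhedra defined over one and the same field of rational functions.

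Another source of positive results is the Regge symmetry. If $a,b,c$ are the edge lengths of a face of a tetrahedron and $a',b',c'$ are the opposite ones, put
\begin{equation}\label{e:regge}
R_a(a,b,c,a',b',c')=(a,\,s-b,\,s-c,\,a',\,s-b',\,s-c'),\qquad s=\tfrac12(b+c+b'+c'),
\end{equation}
and define $R_b$ and $R_c$ likewise. The new lengths belong to a tetrahedron, and the dihedral angles transform by the same rule \cite{AI}. Roberts \cite{Ro} found that $R_a$ preserves the Euclidean volume and Dehn invariant. Mohanty \cite{Mo} proved that it is a scissors congruence in $\Hy^3$, by permuting the ideal pieces in a decomposition due to Leibon. Doyle and Leibon \cite{DL} enlarged the Regge group to a group of order $23040$ acting on generalized tetrahedra. This is the Weyl group of type $D_6$; see also \cite{Ru}.

In this paper we solve the hyperbolic form of Hilbert's third problem for generic convex polyhedra of all combinatorial types. If $P$ is generic, $Q$ is generic or has no more edges than $P$, and $D(P)=D(Q)$, then $P$ and $Q$ are scissors congruent (Theorem~\ref{t:main}). No hypothesis on the volumes is needed. On the way we extend the rigidity statement above to two polyhedra defined over two different fields of rational functions, whose compositum may be arbitrary (Corollary~\ref{c:rigid}).

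We then answer the question whether the Regge symmetry has analogues for other simplicial polyhedra or for simplices of higher dimension. For generic polyhedra it has none. If $P$ and $Q$ above are simplicial, then they are congruent, or they are tetrahedra related by Regge symmetries (Theorem~\ref{t:regge}). For $n\ge4$, a simplex that is scissors congruent to a generic simplex of $\Hy^n$ is congruent to it (Theorem~\ref{t:higher}). The closest earlier result that we know is the Euclidean classification in \cite{GGTZ} of the linear symmetries of the set of distance vectors of point configurations, where the Regge symmetries also appear as an exception for four points.

We do not settle Hilbert's third problem, or the rigidity conjecture, for arbitrary hyperbolic polyhedra.

\subsection{Outline of the argument}
Mohanty's proof has three steps: extend the edges to infinity and cut into ideal pieces, permute the pieces, and divide by $2$ using unique divisibility. We use the first step, and our averaging over automorphisms of $\C$ resembles the other two. In \S\ref{s:warmup} we check that Leibon's decomposition can be made compatible with such automorphisms. In \S\ref{s:formula} we attach a group of automorphisms to the Dehn invariant itself, and show that its orbits are finite. Averaging over this group gives a scissors congruence class that depends only on the Dehn invariant. In \S\ref{s:generic} we show that it is the class of the polyhedron, if the polyhedron is generic.

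In \S\ref{s:regge} we read off from the Dehn invariant a finite set of linear forms in the edge lengths. For a tetrahedron these are the sixteen forms $\pm a\pm b\pm c$ attached to the faces, taken up to sign. Any other polyhedron with the same invariant must produce the same forms, and a reflection group argument shows that this leaves room only for \eqref{e:regge}.

\section{Warm-up: Leibon's decomposition under automorphisms of $\C$}\label{s:warmup}

We use the Klein model, so that a point of $\Hy^3$ has three real coordinates and the ideal points form the unit sphere. A \emph{polytope} is a finite union of compact tetrahedra with disjoint interiors. It is \emph{defined over} a field $K\subset\C$ if the tetrahedra can be chosen with coordinates in $K$. We write $\Sc(\Hy^n)$ for the scissors congruence group and $[P]$ for the class of $P$. The symbol $\langle p_0,p_1,p_2,p_3\rangle$ denotes the class of a tetrahedron, with the sign of its orientation, and is $0$ for coplanar points. Any five points satisfy
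\begin{equation}\label{e:five}
\sum_{j=0}^4(-1)^j\langle p_0,\dots,\widehat{p_j},\dots,p_4\rangle=0 .
\end{equation}

For a field $F$ of characteristic zero put $U(F)=F^*\otimes\Q$. Let $\cP(F)$ be the $\Q$-vector space generated by symbols $[z]$, $z\in F\setminus\{0,1\}$, modulo the five-term relations. The Bloch group $\cB(F)$ is the kernel of
\[
\delta\colon\cP(F)\to\textstyle\bigwedge^2U(F),\qquad [z]\mapsto z\wedge(1-z).
\]
We need two known results.

\begin{enumerate}
\item[(A)] (Zylev, Dupont--Sah, Suslin; see \cite{Du,DS,Ne}.) Two polytopes are scissors congruent if and only if their classes are equal. The group $\Sc(\Hy^3)$ is uniquely divisible, and it does not change if ideal vertices are allowed. There is an injective homomorphism $\iota\colon\Sc(\Hy^3)\to\cP(\C)$ that takes an oriented ideal tetrahedron with cross ratio $z$ to $\frac12([z]-[\bar z])$. The element $\delta\iota[P]$ depends only on $D(P)$.
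\item[(B)] (Suslin \cite{Su}.) If $K$ is a finitely generated purely transcendental extension of $\Qb$, then every element of $\cB(\overline K)$ fixed by $\Gal(\overline K/K)$ comes from $\cB(\Qb)$.
\end{enumerate}
Statement (B) combines Suslin's isomorphism $\cB(F)\cong\cB(F(t))$ with Galois descent for $\cB(F)\cong K_3^{\rm ind}(F)\otimes\Q$.

Let $\langle p,q,r,s\rangle$ be a nondegenerate tetrahedron in which $p$ and $q$ are finite. Extend the edge $pq$ to its two ideal endpoints $x_1,x_2$. We apply \eqref{e:five} to each of them and take the average:
\begin{equation}\label{e:extend}
\langle p,q,r,s\rangle=\tfrac12\sum_{j=1}^2\bigl(\langle x_j,q,r,s\rangle-\langle x_j,p,r,s\rangle\bigr).
\end{equation}
Each tetrahedron on the right is nondegenerate and has one finite vertex fewer. Applying \eqref{e:extend} repeatedly to the first two finite vertices, we arrive at tetrahedra $\langle p,a,b,c\rangle$ in which only $p$ is finite. For these we use the twisted prism of \cite[\S2]{Mo}. Let $a',b',c'$ be the second endpoints of the lines $pa,pb,pc$. Then
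\begin{equation}\label{e:prism}
2\langle p,a,b,c\rangle=-\langle a,a',b',c'\rangle+\langle a,b,b',c'\rangle-\langle a,b,c,c'\rangle .
\end{equation}
To check this, cone the boundary of the right hand side to $p$. The lateral triangles are coplanar with $p$, and what remains is $\langle p,a,b,c\rangle-\langle p,a',b',c'\rangle$. The point reflection in $p$ reverses orientation, so the second term equals the first.

In this way every ordered tetrahedron $T$ in $\Hy^3$ gives a formal rational combination of ideal tetrahedra. Replacing each by $\frac12([z]-[\bar z])$, we get a formal combination $\eta(T)$ of symbols that represents $\iota\langle T\rangle$.

\begin{lem}\label{l:equiv}
Let $P$ be a polytope defined over a field $K\supset\Qb$.
\begin{enumerate}
\item The class $\iota[P]$ comes from an element of $\cP(\overline K)$ that is fixed by $\Gal(\overline K/K)$.
\item If an automorphism $\tau$ of $\C$ over $\Qb$ carries each vertex of the chosen tetrahedra to its mirror image in a coordinate plane, then $\tau\iota[P]=-\iota[P]$.
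\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be an automorphism of $\C$ over $\Qb$ that carries the vertices of $T$, in order, to those of a tetrahedron $T'$ in $\Hy^3$. Every step above consists of intersecting a line with the unit sphere, and \eqref{e:extend} is symmetric in the two intersection points. Hence $\sigma$ carries the ideal pieces of $T$ to those of $T'$, with their coefficients. The stereographic coordinate $(x_1+ix_2)/(1-x_3)$ of an ideal point and its conjugate $(x_1-ix_2)/(1-x_3)$ are both rational functions over $\Q(i)$. Therefore $\sigma\eta(T)=\eta(T')$. All the numbers occurring in $\eta(T)$ are algebraic over the field generated by the coordinates of $T$.

Now write $[P]=\sum\langle T_j\rangle$ and consider $\sum\eta(T_j)$. Taking $T'=T$ gives (1). Taking for $T'$ the mirror image, which has the opposite orientation, gives (2).
\end{proof}

\section{A formula for the class in terms of the Dehn invariant}\label{s:formula}

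\subsection{The basic setup}
Fix a nonzero element $\omega$ of $\delta\cP(\C)$. Let $A$ be the smallest subspace of $U(\C)$ with $\omega\in\bigwedge^2A$. It has finite dimension, and by minimality the contraction of $\omega$ with any nonzero linear functional on $A$ is nonzero.

Let $G\subset\C^*$ be the group generated by $\Qb^*$ and the preimage of $A$. Then $G/\Qb^*$ is a finite-dimensional $\Q$-vector space. Let $L$ be the algebraic closure of $\Qb(G)$ in $\C$. Finally, let $\Gamma$ be the group of automorphisms $\sigma$ of $L$ over $\Qb$ such that
\[
\sigma\omega=\varepsilon(\sigma)\,\omega,\qquad\varepsilon(\sigma)=\pm1 .
\]
It preserves $A$ and $G$. All of these objects depend only on $\omega$.

\subsection{Finiteness of the orbits}
We use the following case of a theorem of Evertse and Zannier \cite{EZ}. If a subgroup $G$ of $\C^*$ contains $\Qb^*$ and $G/\Qb^*$ has finite rank, then for each $n$ the equation
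\begin{equation}\label{e:unit}
x_1+\dots+x_n=1
\end{equation}
has only finitely many solutions in $G$ with $x_1,\dots,x_n$ linearly independent over $\Qb$.

\begin{lem}\label{l:finite}
Every orbit of $\Gamma$ on $L$ is finite.
\end{lem}

\begin{proof}
Let $X$ be the set of all entries of such solutions, for all $n$. The group $\Gamma$ permutes the solutions of each length, so every element of $X$ has a finite orbit. It suffices to show that $X$ spans $G/\Qb^*$, because then every element of $L$ is algebraic over a field generated by finitely many elements of $X$.

Suppose it does not. Then there is a nonzero homomorphism $\lambda\colon G\to\Q$ that vanishes on $\Qb^*$ and on $X$. Let $R\subset\C$ be the $\Qb$-span of $G$, and let $R_t$ be the span of $\lambda^{-1}(t)$. The linear relations among elements of $G$ are generated by the minimal ones. Absorbing the coefficients and dividing by one term turns a minimal relation into a linearly independent solution of \eqref{e:unit}. So $\lambda$ is constant on the terms of a minimal relation, and $R=\bigoplus_t R_t$ is a graded domain.

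The lowest degree of an element defines a valuation $\nu$ on $R$ that agrees with $\lambda$ on $G$. Extend it to a valuation of $\C$ with values in $\Q$, and let $\kappa$ be the residue field. The tame symbol
\[
\partial\colon\textstyle\bigwedge^2U(\C)\to U(\kappa),\qquad f\wedge g\mapsto\text{the residue of }f^{\nu(g)}g^{-\nu(f)},
\]
kills every $z\wedge(1-z)$. Hence $\partial\omega=0$.

On the other hand $\partial\omega$ is, up to sign, the residue of the contraction of $\omega$ with $\lambda$. This contraction is a nonzero element of $A$. It is therefore represented by some $g\in G$ that is not a root of unity, and $\lambda(g)=0$. For every root of unity $\zeta$, the difference $g-\zeta$ is a nonzero element of $R_0$, so it has valuation $0$. Thus the residue of $g$ is not a root of unity, and $\partial\omega\ne0$. This is a contradiction.
\end{proof}

\subsection{Computation of the class by averaging}
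There is an $\eta\in\cP(L)$ with $\delta\eta=\omega$. Indeed, write $\omega=\sum n_j\,z_j\wedge(1-z_j)$ with $z_j\in\C$. This equation involves only units of the $L$-algebra generated by the $z_j$, the $1-z_j$ and their inverses. By the Nullstellensatz this algebra has an $L$-algebra homomorphism to $L$, and we apply it to the equation.

By Lemma~\ref{l:finite}, the subgroup $\Gamma_0$ of $\ker\varepsilon$ that fixes $\eta$ has finite index in $\Gamma$. Define
\begin{equation}\label{e:average}
\xi(\omega)=\frac1{[\Gamma:\Gamma_0]}\sum_{\sigma\in\Gamma/\Gamma_0}\varepsilon(\sigma)\,\sigma\eta\in\cP(L).
\end{equation}
Then $\delta\xi(\omega)=\omega$, and $\sigma\xi(\omega)=\varepsilon(\sigma)\xi(\omega)$ for all $\sigma\in\Gamma$. We fix one choice of $\eta$ for each $\omega$, and we put $\xi(0)=0$.

\begin{prop}\label{p:formula}
Let $P$ be a polytope defined over a finitely generated purely transcendental extension $K$ of $\Qb$, and let $\omega=\delta\iota[P]$. Then $\iota[P]-\xi(\omega)$ comes from $\cB(\Qb)$. If there is an automorphism $\tau$ as in Lemma~\ref{l:equiv}(2), then
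\[
\iota[P]=\xi(\omega)\quad\text{in }\cP(\C).
\]
\end{prop}

\begin{proof}
Let $\eta_P\in\cP(\overline K)$ be the invariant element of Lemma~\ref{l:equiv}(1). Suppose that $\omega\ne0$. Since $\omega=\delta\eta_P$, we have $A\subset U(\overline K)$ and so $L\subset\overline K$. Every element of $\Gal(\overline K/K)$ fixes $\omega$. It therefore preserves $L$, restricts to an element of $\ker\varepsilon$, and fixes $\xi(\omega)$. So $\eta_P-\xi(\omega)$ is an invariant element of $\cB(\overline K)$. This is also true when $\omega=0$. By (B), the element $c=\iota[P]-\xi(\omega)$ comes from $\cB(\Qb)$.

Given $\tau$, we have $\tau\iota[P]=-\iota[P]$. Hence $\tau\omega=-\omega$, and so $\tau\xi(\omega)=-\xi(\omega)$. Thus $\tau c=-c$. But $\tau$ fixes $\Qb$, so $\tau c=c$, and $c=0$.
\end{proof}

\begin{cor}\label{c:rigid}
Let each of the polytopes $P$ and $Q$ be defined over its own finitely generated purely transcendental extension of $\Qb$. If $D(P)=D(Q)$, then $\iota[P]-\iota[Q]$ comes from $\cB(\Qb)$.
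\end{cor}

\begin{proof}
By (A), the two polytopes have the same $\omega$.
\end{proof}

\section{Scissors congruence of generic polyhedra}\label{s:generic}

To apply Proposition~\ref{p:formula} we need rational parameters for a convex polyhedron. They are provided by a classical argument of Steinitz, which we recall.

Fix a convex polyhedron $P$ with $V$ vertices, $E$ edges and $F$ faces. The incidence graph of vertices and faces is planar and bipartite, so each of its subgraphs has a node of degree at most $3$. Hence the vertices and faces can be ordered so that each is incident to at most three earlier ones. In a convex polyhedron, three vertices are never collinear, and three face planes through a vertex never share a line.

Let $\cR$ be the variety of ways to assign points and planes of projective $3$-space to the vertices and faces, so that all incidences hold and the earlier neighbors of each element are independent. An element with $k$ earlier neighbors ranges over a projective space of dimension $3-k$. So $\cR$ is smooth, irreducible and rational over $\Q$, of dimension
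\[
3(V+F)-2E=E+6 .
\]
It contains every convex realization of the combinatorial type of $P$, in either orientation.

\begin{lem}\label{l:position}
A generic convex polyhedron has a congruent copy $P$ that is a generic point of $\cR$ over $\Qb$. The field $K$ generated over $\Qb$ by the coordinates of its vertices is purely transcendental, and there is an automorphism $\tau$ as in Lemma~\ref{l:equiv}(2).
\end{lem}

\begin{proof}
Move the polyhedron by an isometry whose six parameters are algebraically independent over the original coordinates. The field $K$ contains the $E$ independent numbers $\cos^2\theta_e$, and it has transcendence degree at least $6$ over them. So $P$ is a generic point of $\cR$, and $K$ is the function field of $\cR$. The mirror image of $P$ is a point of $\cR$ with the same field, so it is generic as well. Any two generic points are conjugate under an automorphism of $\C$ over $\Qb$. We triangulate $P$ using its own vertices.
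\end{proof}

The next lemma says that the two ideal endpoints of one edge can be exchanged independently of all the others.

\begin{lem}\label{l:flip}
Let $P$ be generic. For each edge $e$ there is an automorphism $\sigma_e$ of $\C$ over $\Qb$ that inverts $\ex^{2\ell_e}$, fixes $\ex^{2\ell_f}$ for $f\neq e$, and fixes every $\cos^2\theta_f$. The lengths $\ell_e$ are linearly independent over $\Q$.
\end{lem}

\begin{proof}
Put $P$ in the position of Lemma~\ref{l:position}. For the edge $e$ with endpoints $u,v\in\R^3$ let
\[
d_e=(1-u\cdot v)^2-(1-|u|^2)(1-|v|^2),\qquad\text{so that}\qquad\tanh\ell_e=\frac{\sqrt{d_e}}{1-u\cdot v}.
\]
The function $d_e$ is positive exactly when the line $uv$ meets the open unit ball. The Euclidean translations of $P$ for which this happens form a solid cylinder, and different edges give different cylinders. So every nonempty product of distinct functions $d_e$ takes both signs on open sets of real points of $\cR$.

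A rational function over $\Q$ that is a square over $\Qb$ is a constant times a square over $\Q$, and cannot behave in this way. Thus the $d_e$ are independent modulo squares in $K$. Let $\sigma_e$ fix $K$ and change the sign of $\sqrt{d_e}$ alone.

If $\sum n_f\ell_f=0$ with integers $n_f$, then applying $\sigma_e$ to $\prod\ex^{2n_f\ell_f}=1$ gives $\ex^{4n_e\ell_e}=1$. So $n_e=0$.
\end{proof}

The angles of a generic polyhedron are linearly independent in $\R/\pi\Q$ by definition. So the tensor $D(P)$ has rank $E$, and it determines the two spaces
\begin{equation}\label{e:spans}
\Lambda=\operatorname{span}_\Q(\ell_e)\subset\R,\qquad\Theta=\operatorname{span}_\Q(\theta_e)\subset\R/\pi\Q .
\end{equation}
We can now state the main result.

\begin{thm}\label{t:main}
Let $P$ be a generic convex polyhedron in $\Hy^3$. Let $Q$ be a convex polyhedron in $\Hy^3$ that is generic or has at most as many edges as $P$. If $D(P)=D(Q)$, then $Q$ is generic, and $P$ and $Q$ are scissors congruent.
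\end{thm}

\begin{proof}
An expression of a tensor of rank $E$ with at most $E$ terms has exactly $E$ terms, and its factors span the same two spaces. So if $Q$ has at most $E$ edges, then its angles form a basis of $\Theta$. Their cosines are then algebraically independent, and $Q$ is generic in either case.

By Lemma~\ref{l:position} and Proposition~\ref{p:formula}, we have $\iota[P]=\xi(\omega)=\iota[Q]$, where $\omega$ is determined by the common Dehn invariant. The theorem follows from (A).
\end{proof}

\begin{cor}
Generic convex polyhedra in $\Hy^3$ with the same Dehn invariant have the same volume. \qed
\end{cor}

Some hypothesis like genericity is needed here: all compact Coxeter tetrahedra have Dehn invariant zero, but their volumes are not all equal.

\section{Recovering the Regge symmetries from the Dehn invariant}\label{s:regge}

\subsection{Permuting the signed cycles}
In this subsection $\Sigma$ is either the graph of a triangulated $2$-sphere, with its faces, or a complete graph on at least five vertices, with all its triangles as faces. In both cases every edge lies in at least two faces, and two edges lie in at most one triangle. We regard the $E$ edges as an orthonormal basis of $\Q^E$. A \emph{signed cycle} is a sum $\sum\pm e$ over the edges of a simple closed path, and a \emph{signed face} is such a sum over a face. The \emph{sign change} $s_e$ is the reflection that negates $e$.

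\begin{defn}
A set $\cS$ of lines in $\Q^E$ is \emph{admissible} if it contains the line of every signed face, each of its lines is spanned by a signed cycle, and it is invariant under every $s_e$.
\end{defn}

\begin{lem}\label{l:reflection}
Let $\cS$ be admissible. Every linear reflection of $\Q^E$ that preserves $\cS$ is a sign change, except that for a tetrahedron it may also be the orthogonal reflection along a signed $4$-cycle.
\end{lem}

\begin{proof}
Let $W$ be the group of linear maps of determinant $\pm1$ that preserve $\cS$. An element that fixes every line of $\cS$ is scalar on the span of each face, since the face gives four lines in general position. The faces are connected through edges, so this element is $\pm1$. Hence $W$ is finite. In a $W$-invariant inner product the edges are orthogonal, because every $s_e$ lies in $W$.

Write a reflection $r\in W$ as $r(x)=x-\varphi(x)\alpha$ with $\varphi(\alpha)=2$, and let $S$ be the support of $\alpha$. Since $\varphi$ is proportional to the invariant inner product with $\alpha$, the number $m_e=\varphi(e)\alpha_e$ is positive for $e\in S$, and $\varphi(e)=0$ otherwise. We have $\sum m_e=2$. The trace of $rs_e$ is $E-4+2m_e$, and it is an integer. So $2m_e\in\Z$ and $|S|\le4$. If $|S|=1$, then $r$ is a sign change. Assume that $|S|\ge2$.

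If a face has an edge outside $S$, then $r$ does not change that coordinate. It therefore carries each signing of this face to a signed cycle, and not just to a multiple of one.

\emph{No face meets $S$ in exactly one edge.} Suppose that the face $\{e,f,g\}$ meets $S$ in $e$ alone. The $e$-coordinate of $r(e+f+g)$ is $1-m_e$, so $m_e=1$. Then $\{f,g\}\cup(S\setminus e)$ is a cycle. As there are no parallel edges, $S\setminus e$ consists of two edges $p,q$ with $m_p=m_q=\frac12$, and they form a triangle with $e$. Some face through $p$ is different from this triangle. It meets $S$ in $p$ alone, which gives $m_p=1$, a contradiction.

\emph{No face lies in $S$.} Otherwise each of its three edges lies in another face, which must contain a fourth edge of $S$. This fourth edge would be adjacent to all three sides of a triangle, which is impossible.

So every face that meets $S$ has the form $\{p,q,f\}$ with $p,q\in S$ and $f\notin S$. Looking at two faces through one edge of $S$, we see that $|S|\ge3$. If $|S|=3$, then any two edges of $S$ lie in a face, so the three edges share a vertex. For one choice of sign we have $\varphi(p\pm q)\neq0$, and then the cycle $r(p\pm q+f)$ contains the third edge of $S$. But the only cycle in $S\cup\{f\}$ is $\{p,q,f\}$.

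Thus $S=\{p,q,s,t\}$ and all $m_e$ equal $\frac12$. The $p$-coordinates of $r(p\pm q+f)$ are $\frac12\mp\alpha_p/2\alpha_q$. Both lie in $\{0,\pm1\}$, so $\alpha_p=\epsilon\alpha_q$ with $\epsilon=\pm1$. Then
\[
r(p+\epsilon q+f)=f-(\alpha_s/\alpha_p)\,s-(\alpha_t/\alpha_p)\,t .
\]
Hence $\{s,t,f\}$ is a triangle, $S$ is a $4$-cycle, and the four coordinates of $\alpha$ have the same absolute value. Every face through an edge of $S$ contains a second edge of $S$, so its vertices lie on this $4$-cycle. This rules out the complete graphs on five or more vertices. On a sphere it makes all four triangles on these vertices faces, so the sphere is a tetrahedron.
\end{proof}

\begin{cor}\label{c:graphs}
Let $\Sigma$ and $\Sigma'$ be graphs as above, other than the tetrahedron, with admissible sets $\cS$ and $\cS'$. Identify their edge spaces by a linear isomorphism that carries $\cS$ to $\cS'$. Then there are a graph isomorphism $e\mapsto e'$ and a rational $\lambda>0$ such that $e'=\pm\lambda e$ for every edge.
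\end{cor}

\begin{proof}
By Lemma~\ref{l:reflection}, every sign change of $\Sigma'$ is a sign change of $\Sigma$. This gives a bijection of edges with $e'=\lambda_e e$. A signed face of $\Sigma$ is proportional to a signed cycle of $\Sigma'$. So the face corresponds to a triangle, and $|\lambda_e|$ is constant on it, hence constant on $\Sigma$. The faces generate the cycle space modulo $2$, and the same argument applies in the other direction. Thus the bijection preserves cycles. The graphs are $3$-connected, so it comes from a graph isomorphism, by Whitney's theorem \cite{Wh}.
\end{proof}

\subsection{Finding the signed cycles in the Dehn invariant}
Let $P$ be a generic convex simplicial polyhedron, so that $E=3V-6$. By Cauchy's rigidity theorem, the $E$ edge lengths determine a point of the $E$-dimensional space of congruence classes. So the functions $\cosh\ell_e$ are algebraically independent, and by Lemma~\ref{l:position} so are their values at $P$. We identify $\Q^E$ with the space $\Lambda$ of \eqref{e:spans}. Let $\Omega$ be the algebraic closure in $\C$ of the field generated by the $\ex^{\ell}$, $\ell\in\Lambda$. It contains the hyperbolic cosines of all distances between vertices, and all $\ex^{i\theta_e}$.

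By a \emph{place} we mean a valuation $\nu$ of $\Omega$, trivial on $\Qb$, for which all the $\ex^\ell$ are units and their residues generate a field of transcendence degree $E-1$ over $\Qb$. We write $\equiv$ for equality of residues. The subspace
\[
N_\nu=\{\ell\in\Lambda:\text{the residue of }\ex^\ell\text{ is a root of unity}\}
\]
has dimension at most $1$. For each nonzero $\gamma\in\Lambda$ there is a place such that
\begin{equation}\label{e:place}
\{t\in\Q:\ex^{t\gamma}\equiv1\}=\Z .
\end{equation}
To get one, complete $\gamma$ to a basis, specialize $\ex^{t\gamma}$ to $\ex^{2\pi it}$ while keeping the exponentials of the other basis vectors, and extend to $\Omega$.

Call $\nu$ \emph{singular} if $\ex^{i\theta}$ is not a unit for some $\theta\in\Theta$. Equivalently, some $\cos^2\theta_e$ has a pole at $\nu$. Let $\cS$ be the set of all $N_\nu$ with $\nu$ singular. These notions depend only on $\Lambda$ and $\Theta$, hence only on $D(P)$.

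The proof of the next lemma uses an action on a tree, in the manner of Culler and Shalen \cite{CS}. Its first part is similar to the theorem on zero-sum cycles in flexible Euclidean polyhedra in \cite{GGLS}.

\begin{lem}\label{l:singular}
\begin{enumerate}
\item If $\nu$ is singular, then $\ex^\gamma\equiv1$ for some signed cycle $\gamma$.
\item If $\ex^\gamma\equiv1$ for a signed face $\gamma$, then $\nu$ is singular.
\item The set $\cS$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Represent the vertices by unit vectors $x_v$ of Minkowski space, placed so that their coordinates lie in $\Omega$. Identify complexified Minkowski space with the $2\times2$ matrices and the quadratic form $\det$. Then $x_v\in\SL_2(\Omega)$ and $\langle x_u,x_v\rangle=\frac12\operatorname{tr}(x_u^{-1}x_v)$. For an oriented edge $uv$, the matrix $g_{uv}=x_u^{-1}x_v$ has eigenvalues $\ex^{\pm\ell_{uv}}$. The product of these matrices around a cycle is $1$.

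The Gram determinant of a face $\Phi$ with sides $a,b,c$ and semiperimeter $h$ is
\[
\Delta_\Phi=4\sinh h\,\sinh(h-a)\sinh(h-b)\sinh(h-c).
\]
It is a unit unless $\ex^\gamma\equiv1$ for a signing $\gamma$ of $\Phi$. If $\Phi=uvw$ and $\Phi'=uvw'$ are adjacent, let $y,y'$ be the components of $x_w,x_{w'}$ orthogonal to $x_u$ and $x_v$. Then
\begin{equation}\label{e:cos}
\cos^2\theta_{uv}=\frac{\langle y,y'\rangle^2}{\langle y,y\rangle\langle y',y'\rangle}=\frac{M^2}{\Delta_\Phi\Delta_{\Phi'}},
\end{equation}
where $M$ is a minor of the Gram matrix of the four vertices.

Let $k\subset\Omega$ be generated over $\Qb$ by the entries of the $x_v$ and the $\ex^{\ell_e}$. The residue field has transcendence degree $E-1$, so $\nu$ is discrete on $k$. Let $\cO$ be its valuation ring, and let $\SL_2(k)$ act on its tree \cite{Se}. Each $g_{uv}$ has integral trace, so it fixes a vertex of the tree. If two elements and their product have fixed points, then they have a common one \cite[I.6.5]{Se}. So for each face $\Phi$ we may choose a vertex $o_\Phi$ fixed by the matrices of its three edges.

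Suppose that an edge of the tree separates the vertices $o_\Phi$ into two nonempty classes. The edges of $P$ that lie between faces of different classes form a nonempty union of cycles. The matrix of such an edge fixes vertices on both sides of the tree edge, so it fixes the tree edge. In a suitable basis, all these matrices are integral and upper triangular modulo $\nu$. The residue of the upper left entry is multiplicative, and for $g_{uv}$ it is the residue of $\ex^{\pm\ell_{uv}}$. Therefore
\begin{equation}\label{e:boundary}
\text{each of these cycles has a signing }\gamma\text{ with }\ex^\gamma\equiv1 .
\end{equation}

To prove (1), we may assume that every $\Delta_\Phi$ is a unit. If all the $o_\Phi$ coincide, then every $x_u^{-1}x_v$ fixes that vertex, and all inner products $\langle x_u,x_v\rangle$ are integral. By \eqref{e:cos}, $\nu$ is then not singular. So the $o_\Phi$ do not all coincide, and \eqref{e:boundary} applies.

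To prove (2), let $\gamma$ be a signing of $\Phi_0=uvw$. Then $N_\nu=\Q\gamma$. So $\Delta_\Phi$ is a unit for $\Phi\ne\Phi_0$, and $\sinh\ell_e$ is a unit for every $e$. The only cycle that can occur in \eqref{e:boundary} is the boundary of $\Phi_0$, so all the $o_\Phi$ with $\Phi\neq\Phi_0$ coincide. Every edge lies in such a face. Hence, after an isometry of the quadratic space, all the $x_v$ lie in $\SL_2(\cO)$, and we may reduce them modulo $\nu$.

The reductions $\bar x_u,\bar x_v,\bar x_w$ are linearly independent. Otherwise the reduced configuration lies in a variety of dimension $3V-2$. The $6$-dimensional orthogonal group acts with finite stabilizers on the part of this variety where some other face is nondegenerate. So the inner products of the $\bar x$ would have transcendence degree at most $3V-8=E-2$, whereas it is at least $E-1$.

Now use \eqref{e:cos} with $\Phi=\Phi_0$. In the nondegenerate plane orthogonal to $\bar x_u$ and $\bar x_v$, the vector $\bar y$ is nonzero and isotropic, while $\bar y'$ is not isotropic. Such vectors cannot be orthogonal. So $\cos^2\theta_{uv}$ has a pole, and $\nu$ is singular.

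For (3), it remains to check invariance under $s_e$. The automorphism $\sigma_e$ of Lemma~\ref{l:flip} preserves $\Omega$ and fixes every $\cos^2\theta_f$. It sends $\ex^\ell$ to $\ex^{s_e\ell}$ times a root of unity. So if $\nu$ is singular, then $\nu\circ\sigma_e$ is a singular place with line $s_eN_\nu$.
\end{proof}

\begin{thm}\label{t:regge}
Let $P$ and $Q$ be as in Theorem~\ref{t:main}, with $D(P)=D(Q)$, and suppose that both are simplicial. Then either $P$ and $Q$ are congruent, or they are tetrahedra and $Q$ is congruent to the image of $P$ under a composition of $R_a$, $R_b$ and $R_c$.
\end{thm}

\begin{proof}
Both polyhedra are generic. They have the same number of edges, the same $\Lambda$ and $\Theta$, and so the same singular places and the same set $\cS$.

Suppose first that they are not tetrahedra. By Corollary~\ref{c:graphs}, their graphs are isomorphic, and $\ell'_e=\lambda\ell_e$ for some rational $\lambda>0$. Let $\gamma$ be a signed face of $P$, and choose a place satisfying \eqref{e:place}. It is singular by Lemma~\ref{l:singular}(2). By Lemma~\ref{l:singular}(1) for $Q$, we have $\ex^{\gamma'}\equiv1$ for a signed cycle $\gamma'$ of $Q$. This cycle lies on the line $\Q\gamma$, so $\gamma'=\pm\lambda\gamma$, and $\lambda$ is an integer. By symmetry so is $1/\lambda$, and $\lambda=1$. The graph of a convex polyhedron determines its faces, so $P$ and $Q$ are congruent by Cauchy's theorem.

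Now let $P$ and $Q$ be tetrahedra. All inner products of vertices are then integral at every place, so by \eqref{e:cos} the set $\cS$ consists of the lines of the signed faces alone. In the notation of \eqref{e:regge}, put
\[
(y_1,\dots,y_6)=\tfrac12(a+a',\ b+b',\ c+c',\ a-a',\ b-b',\ c-c').
\]
The signed faces are the sums $\sum\pm y_j$ with an even number of minus signs. The edges and the signed $4$-cycles are proportional to the roots $\pm y_i\pm y_j$ of type $D_6$.

The sign changes of $Q$ are six commuting reflections that preserve $\cS$. By Lemma~\ref{l:reflection}, the edges of $Q$ are multiples of six mutually orthogonal roots. Up to sign these roots are $y_i\pm y_j$, where $\{i,j\}$ runs over a partition of the indices into three pairs. Each signed face of $Q$ is a multiple of some $\sum\pm y_j$. So each face has one edge from each pair, opposite edges belong to the same pair, and all six edges are the same multiple $\lambda$ of a root, up to sign. The argument with \eqref{e:place} again gives $\lambda=1$. Thus the numbers $y'_1,\dots,y'_6$ of $Q$ are a signed permutation of $y_1,\dots,y_6$. The number of sign changes is even, since $\sum y'_j$ is a signed face.

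In any tetrahedron, the triangle inequality shows that each of $y_1,y_2,y_3$ exceeds each of $|y_4|,|y_5|,|y_6|$. So $(y_1',y_2',y_3')$ is a permutation of $(y_1,y_2,y_3)$, and $(y_4',y_5',y_6')$ is obtained from $(y_4,y_5,y_6)$ by a permutation and an even number of sign changes. After relabeling the vertices of $Q$, we may assume that the last three numbers agree. Finally, $R_a$ interchanges $y_2$ and $y_3$ and negates $y_5$ and $y_6$, and these two signs are undone by a relabeling. So the Regge symmetries produce every permutation of $y_1,y_2,y_3$.
\end{proof}

\begin{cor}
Up to congruence, exactly six tetrahedra are scissors congruent to a given generic hyperbolic tetrahedron.
\end{cor}

\begin{proof}
The six permutations of $y_1,y_2,y_3$ give six different tetrahedra, because the $y_j$ are linearly independent. They are scissors congruent by \cite{Mo}, and there are no others by Theorem~\ref{t:regge}.
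\end{proof}

\subsection{Simplices of higher dimension}
In higher dimensions the dihedral angles take over the role of the lengths. For $k\ge3$ we use the Dehn invariant \cite{Du,Sa}
\[
D_k\colon\Sc(\Hy^k)\to\Sc(\Hy^{k-2})\otimes(\R/\pi\Q),\qquad[P]\mapsto\sum_{\dim F=k-2}[F]\otimes\theta_F .
\]

\begin{lem}\label{l:faces}
Let $T$ be a generic simplex in $\Hy^n$, and let $1\le k\le n$. The classes of the $k$-faces of $T$ are linearly independent in $\Sc(\Hy^k)\otimes\Q$.
\end{lem}

\begin{proof}
There are as many edges as dihedral angles, so the numbers $c_{uv}=\cosh\ell_{uv}$ are algebraically independent. This gives the case $k=1$.

The area of a triangle $\Phi=uvw$ satisfies
\[
\tan\tfrac12\operatorname{area}\Phi=\frac{\sqrt{\Delta_\Phi}}{1+c_{uv}+c_{vw}+c_{wu}} .
\]
The $\Delta_\Phi$ are distinct irreducible polynomials in the $c_{uv}$. Changing the sign of one square root inverts the transcendental number $\ex^{i\operatorname{area}\Phi}$ and fixes the others. So the areas are linearly independent, which gives the case $k=2$.

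For $k\ge3$, apply $D_k$ to a relation $\sum n_F[F]=0$. By induction, for each $(k-2)$-face $H$ we get $\sum_{F\supset H}n_F\theta_{H,F}\in\pi\Q$, where $\theta_{H,F}$ is the dihedral angle of $F$ at $H$. Let $u,v$ be the vertices of $F$ outside $H$. Then $\cos\theta_{H,F}$ is a nonconstant affine function of $c_{uv}$, and no other angle in the sum involves $c_{uv}$. So these cosines are algebraically independent, and every $n_F$ is zero.
\end{proof}

\begin{thm}\label{t:higher}
Let $n\ge4$. A simplex $T'$ in $\Hy^n$ that is scissors congruent to a generic simplex $T$ is congruent to $T$.
\end{thm}

\begin{proof}
Put $E=\binom{n+1}2$. Number the facets from $0$ to $n$, and regard the angles $\theta_{ij}$ as the edges of a complete graph. By Lemma~\ref{l:faces}, the tensor $D_n[T]$ has rank $E$. So the angles of $T$ and of $T'$ span the same space $\Theta\subset\R/\pi\Q$, and $T'$ is generic. The classes of their $(n-2)$-faces also span the same space $Y$.

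Define $\Psi\subset\R/\pi\Q$ as follows. For $n=4$ it consists of the areas of the elements of $Y$. For $n\ge5$ it is the smallest subspace such that $D_{n-2}(Y)\subset\Sc(\Hy^{n-4})\otimes\Psi$. In this case Lemma~\ref{l:faces} shows that it is spanned by the dihedral angles of the $(n-2)$-faces. The space $\Psi$ is the same for $T$ and $T'$.

Define $\Omega$, places and $N_\nu\subset\Theta$ as before, with the numbers $\ex^{i\theta}$, $\theta\in\Theta$, instead of the $\ex^\ell$. Call a place singular if some $\ex^{i\psi}$ with $\psi\in\Psi$ is not a unit.

Let $\Delta_I$ denote the principal minors of the Gram matrix of the unit normals, whose off-diagonal entries are $-\cos\theta_{ij}$. The face cut out by the facets $i$ and $j$ has a dihedral angle $\psi$ between the facets $k$ and $l$, with
\begin{equation}\label{e:psi}
\cos^2\psi=\frac{M^2}{\Delta_{ijk}\Delta_{ijl}},\qquad\Delta_{ijk}\Delta_{ijl}-M^2=\Delta_{ij}\Delta_{ijkl}.
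\end{equation}
Here $M$ is the minor with rows $ijk$ and columns $ijl$. It is an affine function of $\cos\theta_{kl}$ with leading coefficient $\pm\Delta_{ij}$. The minor
\[
\Delta_{ijk}=-4\prod_{\pm,\pm}\cos\tfrac12(\theta_{ij}\pm\theta_{jk}\pm\theta_{ki})
\]
fails to be a unit exactly when $\ex^{i\gamma}\equiv-1$ for a signing $\gamma$ of the triangle $ijk$. So every singular place satisfies such a congruence. For $n=4$ we use here that an area is $\pi$ minus a sum of three angles $\psi$.

Conversely, let $\gamma$ be a signing of $ijk$ and let $m$ be an odd integer. We claim that there is a singular place with
\begin{equation}\label{e:place2}
\ex^{it(\gamma-m\pi)}\equiv1\quad\text{for all }t\in\Q .
\end{equation}
A place $\nu$ with this property is constructed as for \eqref{e:place}. At $\nu$, the minor $\Delta_{ijk}$ vanishes and $\Delta_{ij}$ is a unit. The residue of $\cos\theta_{kl}$ is transcendental over the residues of the other cosines, so $M$ is a unit. Hence $\ex^{i\psi}$ is not a unit. This proves the claim for $n\ge5$.

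For $n=4$, the other two angles $\psi',\psi''$ of the same triangle do not involve $\theta_{kl}$. Let $\Omega'$ be the algebraic closure of the field generated by the other nine cosines. By \eqref{e:psi}, $\Delta_{ijkl}$ is a quadratic polynomial in $\cos\theta_{kl}$ over $\Omega'$ with distinct roots. These roots differ from $\pm1$, since $\Delta_{ijkl}$ does not vanish identically for $\cos\theta_{kl}=\pm1$. So $\tan^2\psi=\Delta_{ij}\Delta_{ijkl}/M^2$ is not a square in $\Omega'(\ex^{it\theta_{kl}}:t\in\Q)$. Some automorphism $\sigma$ of $\Omega$ therefore fixes this field and inverts $\ex^{2i\psi}$. Both $\nu$ and $\nu\circ\sigma$ satisfy \eqref{e:place2}, and $\ex^{2i(\psi+\psi'+\psi'')}$ cannot be a unit for both. This proves the claim for $n=4$.

It follows that the lines $N_\nu$ of the singular places are exactly the lines of the signed triangles, both for $T$ and for $T'$. By Corollary~\ref{c:graphs}, after renumbering the facets we have
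\[
\theta'_e=\pm\lambda\theta_e+\pi q_e,\qquad q_e\in\Q,
\]
with a rational $\lambda>0$. Comparing the coefficients of $\theta_e$ in $D_n$ gives $[F_e]=\pm\lambda[F'_e]$ for the corresponding $(n-2)$-faces. Their volumes are positive, so every sign is $+$.

For a signed triangle $\gamma$ of $T$, write the corresponding signed triangle of $T'$ as $\gamma'=\lambda\gamma+\pi q_\gamma$. A singular place satisfying \eqref{e:place2} has $N_\nu=\Q\gamma$, so it must also satisfy $\ex^{i\gamma'}\equiv-1$. Thus $\lambda m+q_\gamma$ is an odd integer for every odd $m$. This makes $\lambda$ an integer, and by symmetry $\lambda=1$. Every $q_\gamma$ is then even. Comparing two signings that differ in one edge shows that every $q_e$ is an integer. Both $\theta_e$ and $\theta'_e$ lie in $(0,\pi)$, so they are equal. Hyperbolic simplices with equal dihedral angles are congruent.
\end{proof}

\section{Conclusion}\label{s:conclusion}

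The average \eqref{e:average} exists for every Dehn invariant. Rationality of the parameters is used only to identify it with the class of a given polytope. Every class is a rational combination of ideal tetrahedra, each defined over a rational field, so the rigidity conjecture would follow from a version of Corollary~\ref{c:rigid} with arbitrarily many summands. Our argument stops at two. With more summands there is no single tensor fixed by all the Galois groups, and we have no substitute for Lemma~\ref{l:finite}.

Unlike Mohanty's theorem, Theorem~\ref{t:main} does not exhibit a dissection. For simplicial polyhedra, Theorem~\ref{t:regge} supplies the missing information, since it reduces every case to a congruence or to her construction. We do not know whether there are further symmetries of Regge type among generic polyhedra with non-triangular faces. If there are, Theorem~\ref{t:main} shows in advance that they are scissors congruences.

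\begin{thebibliography}{99}

\bibitem{AI} A. Akopyan and I. Izmestiev, \emph{The Regge symmetry, confocal conics, and the Schl\"afli formula}, Bull. London Math. Soc. 51 (2019), 765--775.

\bibitem{CS} M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. 117 (1983), 109--146.

\bibitem{DL} P. Doyle and G. Leibon, \emph{23040 symmetries of hyperbolic tetrahedra}, arXiv:math/0309187.

\bibitem{Du} J. L. Dupont, \emph{Scissors congruences, group homology and characteristic classes}, World Scientific, 2001.

\bibitem{DS} J. L. Dupont and C.-H. Sah, \emph{Scissors congruences II}, J. Pure Appl. Algebra 25 (1982), 159--195.

\bibitem{EZ} J.-H. Evertse and U. Zannier, \emph{Linear equations with unknowns from a multiplicative group in a function field}, Acta Arith. 133 (2008), 159--170.

\bibitem{GGLS} M. Gallet, G. Grasegger, J. Legersk\'y and J. Schicho, \emph{Zero-sum cycles in flexible polyhedra}, Bull. London Math. Soc. 54 (2022), 112--125.

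\bibitem{GGTZ} I. Gkioulekas, S. J. Gortler, L. Theran and T. Zickler, \emph{Linear symmetries of the unsquared measurement variety}, preprint, 2020.

\bibitem{KKT} A. Khovanskii, V. Kiritchenko and V. Timorin, \emph{Valuations on polyhedra and topological arrangements}, arXiv:2601.03176.

\bibitem{Mo} Y. Mohanty, \emph{The Regge symmetry is a scissors congruence in hyperbolic space}, Algebr. Geom. Topol. 3 (2003), 1--31.

\bibitem{Mon} G. Montcouquiol, \emph{Deformations of hyperbolic convex polyhedra and cone-$3$-manifolds}, Geom. Dedicata 166 (2013), 163--183.

\bibitem{Ne} W. D. Neumann, \emph{Hilbert's 3rd problem and invariants of $3$-manifolds}, Geom. Topol. Monogr. 1 (1998), 383--411.

\bibitem{Ro} J. Roberts, \emph{Classical $6j$-symbols and the tetrahedron}, Geom. Topol. 3 (1999), 21--66.

\bibitem{Ru} D. Rudenko, \emph{Rational elliptic surfaces and the trigonometry of tetrahedra}, Invent. Math. 227 (2022), 211--246.

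\bibitem{Sa} C.-H. Sah, \emph{Hilbert's third problem: scissors congruence}, Pitman, 1979.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Su} A. A. Suslin, \emph{$K_3$ of a field, and the Bloch group}, Proc. Steklov Inst. Math. 183 (1991), 217--239.

\bibitem{Sy} J.-P. Sydler, \emph{Conditions n\'ecessaires et suffisantes pour l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions}, Comment. Math. Helv. 40 (1965), 43--80.

\bibitem{Wh} H. Whitney, \emph{$2$-isomorphic graphs}, Amer. J. Math. 55 (1933), 245--254.

\end{thebibliography}

\end{document}
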